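\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Whitney extension with sharp dependence on the dimension]{The Whitney Extension Theorem with sharp dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 2$, let $\omega$ be a modulus of continuity and let $E\subset\R^n$ be arbitrary. We prove that every $m$-jet on $E$ satisfying the Whitney--Glaeser condition with constant $1$ has an extension whose $m$-th derivative has modulus of continuity $C(m)\,n^{m/2-1}\omega(\sqrt n\,t)$. Up to the factor $C(m)$, this is best possible for all $n$, $\omega$ and $t$. In particular, the best constant in the $C^{m,\alpha}$ Whitney Extension Theorem is of order $n^{(m+\alpha)/2-1}$. The proof is nonlinear, and it also gives a dimension-free extension theorem for jets of every order on Hilbert spaces. We find the order of the best constant for $\ell_p^n$, $1\le p<\infty$, and its smallest and largest orders among all $n$-dimensional normed spaces. Finally, we give applications to convex extensions and to Rio's inequality between the Wasserstein and Zolotarev distances.
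\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows $X$ denotes a real normed space and $\Hil$ a real Hilbert space; $\R^n$ carries the Euclidean norm. The derivative $D^jF(x)$ is always measured by its norm as a $j$-linear form. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. An \emph{$m$-jet} on a nonempty set $E\subset X$ is a family $(P_a)_{a\in E}$ of continuous real polynomials on $X$ of degree at most $m$. A function $F\in C^m(X)$ \emph{extends} the jet if $D^jF(a)=D^jP_a(a)$ for all $a\in E$ and $0\le j\le m$.

\begin{definition}\label{defW}
An $m$-jet $(P_a)_{a\in E}$ satisfies condition $(W^{m,\omega})$ with constant $M$ if
$$
\|D^j(P_a-P_b)(b)\|\le M\,\|a-b\|^{m-j}\,\omega(\|a-b\|)
\eqno(W^{m,\omega})
$$
for all $a\neq b$ in $E$ and $0\le j\le m$.
\end{definition}

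By Taylor's formula, this condition is necessary for the existence of an extension $F$ with $\|D^mF(x)-D^mF(y)\|\le M\omega(\|x-y\|)$. The theorem of Whitney and Glaeser \cite{Whitney,Glaeser} says that in finite dimensions it is also sufficient, at the price of multiplying $M$ by a constant. For $s=m+\alpha$, with $0<\alpha\le 1$, let $\Lambda_s(X)$ be the best such constant for $\omega(t)=t^\alpha$. That is, $\Lambda_s(X)$ is the infimum of the numbers $\Lambda$ such that every $m$-jet on a subset of $X$ which satisfies $(W^{m,\omega})$ with constant $1$ has an extension with $\|D^mF(x)-D^mF(y)\|\le\Lambda\|x-y\|^\alpha$.

For $1$-jets on Euclidean spaces the dimension plays no role. Wells \cite{Wells} and Le Gruyer \cite{LeGruyer} found the optimal $C^{1,1}$ extensions on any Hilbert space, and Azagra and Mudarra \cite{AM} did the same for convex functions. Explicit formulas were later given in \cite{ALM,DHLL}, and arbitrary moduli were treated in \cite{AM2}. Thus $\Lambda_s(\R^n)$ is bounded in $n$ when $s\le2$.

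For jets of higher order the situation is different. Wells \cite{Wells} showed that Whitney's theorem fails for $C^3$ functions on $\ell_2$; see the introduction of \cite{JZ} for other spaces. The classical proof gives constants which are exponential in $n$. The best bound that we know of in the literature is due to Chang \cite{Chang} (see also the recent discussion in \cite{KZ}). He constructed a linear $C^m$ extension operator of norm $O(n^{5m/2})$, where derivatives are measured by their largest partial derivative; passing to the norm of multilinear forms costs at most another factor $n^{m/2}$. He left open the optimal power of $n$, and remarked that the method of Wells and Le Gruyer did not seem to apply beyond $C^{1,1}$.

Our main result determines how the Whitney Extension Theorem depends on the dimension, for every order and every modulus.

\begin{thm}\label{main}
Let $m\geq2$, $n\geq 1$, and let $\omega$ be a modulus.
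\begin{enumerate}
\item Every $m$-jet on a set $E\subset\R^n$ which satisfies $(W^{m,\omega})$ with constant $M$ has an extension $F\in C^m(\R^n)$ such that
$$
\|D^mF(x)-D^mF(y)\|\le C\,M\,n^{\frac m2-1}\,\omega\big(\sqrt n\,\|x-y\|\big)\quad\text{for all } x,y\in\R^n,
$$
where $C$ depends only on $m$.
\item For every $t>0$ there is an $m$-jet on a finite subset of $\R^n$, satisfying $(W^{m,\omega})$ with constant $1$, all of whose extensions $F\in C^m(\R^n)$ verify
$$
\sup_{\|x-y\|\le t}\|D^mF(x)-D^mF(y)\|\geq n^{\frac m2-1}\,\omega(\sqrt n\,t).
$$
\end{enumerate}
In particular, $n^{\frac s2-1}\le\Lambda_s(\R^n)\le C\,n^{\frac s2-1}$ for $s=m+\alpha>2$.
\end{thm}

\begin{remark}
The class $C^m$ on compact sets is included. If the quotients $\|D^j(P_a-P_b)(b)\|/\|a-b\|^{m-j}$ are at most $1$ and tend to $0$ uniformly as $\|a-b\|\to0$, then $(W^{m,\omega})$ holds with constant $1$ for some modulus $\omega\le1$. So the oscillation of $D^mF$ can be made at most $Cn^{m/2-1}$, and part $(2)$ with $\omega(t)=\min\{1,t\}$ shows that this order is optimal.
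\end{remark}

The exponent reflects the fact that two derivatives come for free, however large $m$ is, while each further derivative costs $\sqrt n$. The first half of this statement survives in infinite dimensions. It gives a theorem of the type of Wells and Le Gruyer for jets of every order.

\begin{thm}\label{hilbert}
Let $m\geq2$, and let $(P_a)_{a\in E}$ be an $m$-jet on an arbitrary subset $E$ of $\Hil$. Then $(P_a)$ satisfies $(W^{m,\omega})$ with some constant $M$ if and only if there are $F\in C^1(\Hil)$ and $K\geq0$ such that $F(a)=P_a(a)$, $\nabla F(a)=\nabla P_a(a)$ and
$$
\lip\big(\nabla(F-P_a)|_{B(a,r)}\big)\le K\,r^{m-2}\omega(r)\quad\text{for all } a\in E,\ r>0.
$$
The least possible $M$ and $K$ agree up to a factor depending only on $m$.
\end{thm}

In particular, $\nabla F$ is Lipschitz on bounded sets and $F(x)=P_a(x)+o(\|x-a\|^m)$ at every $a\in E$.

The proof of Theorem \ref{main} applies to other norms as well. Given $1\le p\le 2$ and $S\geq1$, we call $X$ \emph{$(p,S)$-smooth} if
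\begin{equation}\label{smooth}
\|x+h\|^p+\|x-h\|^p\le2\|x\|^p+2S\|h\|^p\quad\text{for all } x,h\in X.
\end{equation}
Every normed space is $(1,1)$-smooth. The space $\ell_p$ is $(p,1)$-smooth for $1\le p\le2$, and $(2,p-1)$-smooth for $2\le p<\infty$; see \cite{BCL}.

\begin{thm}\label{normed}
Let $s>2$ and let $X$ be a normed space of dimension $n$.
\begin{enumerate}
\item We have $c\,n^{\frac s2-1}\le\Lambda_s(X)\le C\,n^{s-1}$, where $c,C>0$ depend only on $s$.
\item If $X$ is $(p,S)$-smooth, then $\Lambda_s(X)\le C(s,S)\,n^{\frac sp-1}$.
\item For $1\le p<\infty$, the number $\Lambda_s(\ell_p^n)$ equals $n^{\frac{s}{\min\{p,2\}}-1}$ up to factors depending only on $s$ and $p$.
\end{enumerate}
\end{thm}

So, up to constants, $\ell_2^n$ is the best $n$-dimensional space for Whitney extension, and $\ell_1^n$ is the worst.

We give two applications. The first concerns convex functions. Following \cite{AM}, a pair $f:E\to\R$, $G:E\to\R^n$ satisfies $(CW^{1,1})$ with constant $L>0$ if
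$$
f(a)-f(b)-\langle G(b),a-b\rangle\geq\frac1{2L}\|G(a)-G(b)\|^2\quad\text{for all } a,b\in E.
$$
By \cite[Theorem 1.3]{AM}, this holds exactly when $(f,G)$ is the restriction of $(F,\nabla F)$ for some convex $F$ with $\lip(\nabla F)\le L$. We show that derivatives of any order can be prescribed too, with an arbitrarily small loss in the bounds for the Hessian.

\begin{thm}\label{convex}
Let $m\geq2$, and let $(P_a)_{a\in E}$ be an $m$-jet on $E\subset\R^n$ satisfying $(W^{m,\omega})$ with constant $M$, with $\|D^jP_a(a)\|\le M$ for all $a\in E$ and $2\le j\le m$. Assume that $a\mapsto(P_a(a),\nabla P_a(a))$ satisfies $(CW^{1,1})$ with constant $L$, and that $0\le D^2P_a(a)\le LI$ for all $a\in E$. Then for every $\eps>0$ the jet has an extension $F\in C^m(\R^n)$ such that $-\eps I\le D^2F\le(L+\eps)I$ and
$$
\|D^mF(x)-D^mF(y)\|\le K\,n^{\frac m2-1}\,\omega\big(\sqrt n\,\|x-y\|\big)\quad\text{for all } x,y\in\R^n,
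$$
where $K$ depends only on $m,\omega,M,L$ and $\eps$.
\end{thm}

Consequently, if the jet $(P_a-\eta\|\cdot\|^2)$ satisfies these hypotheses for some $\eta>0$, then $(P_a)$ has a strongly convex extension with the same dependence on $n$. This dependence cannot be improved; see Remark \ref{convexsharp}.

The second application is probabilistic. Let $s=m+\alpha>1$, and let $\mu,\nu$ be probability measures on $\R^n$ with finite moments of order $s$. The Wasserstein distance is defined by $W_s(\mu,\nu)^s=\inf\E\|Y-Z\|^s$, where $Y,Z$ range over the random vectors with laws $\mu,\nu$. The Zolotarev distance $\zeta_s(\mu,\nu)\in[0,\infty]$ is the supremum of $\int F\,d(\mu-\nu)$ over all $F\in C^m(\R^n)$ with $\|D^mF(x)-D^mF(y)\|\le\|x-y\|^\alpha$. Rio \cite{Rio} proved that $W_s^s\le C(s)\zeta_s$ on the line. Bo{\l}botowski and Bouchitt\'e \cite{BB} recently extended the case $s=2$ to every dimension, with the best constant. We obtain all the orders in all dimensions.

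\begin{thm}\label{rio}
For every $s>1$ there is a constant $C(s)$ such that, for all $n$ and all $\mu,\nu$ as above,
$$
W_s(\mu,\nu)^s\le C(s)\,\max\{1,n^{\frac s2-1}\}\,\zeta_s(\mu,\nu).
$$
The dependence on $n$ is optimal for every $s$.
\end{thm}

The main new tool is Lemma \ref{gluing}, which glues an arbitrary family of polynomials, with control of second differences, without using a partition of unity. It is a relative of the Lasry--Lions regularization \cite{LL}, of Ilmanen's insertion lemma \cite{Ilmanen} and of the convex envelope construction in \cite{ALM}. These require one global bound on the Hessians, whereas here only the differences between nearby polynomials are under control. The device of averaging translates of a Perron envelope is familiar from the work of Bedford and Taylor \cite{BT}. The remaining derivatives come from Gaussian smoothing, which is commonly used in this way in high-dimensional probability (see for instance \cite{Yurinskii}). The lower bounds are a quantitative form of Wells's counterexample, and we prove them by Lindeberg's replacement method. Our construction uses the order of $\R$ and is not linear in the jet. We do not determine the best constants for linear extension operators or for vector-valued jets.

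\section{Proof of Theorems \ref{main} and \ref{normed}}

We will use without comment that $\omega(t)/t$ is nonincreasing, so that $\omega(\mu t)\le\mu\,\omega(t)$ for $\mu\geq1$.

\subsection{The lower bounds}

\begin{proposition}\label{lower}
Let $v_1,\dots,v_k$ be vectors in the unit ball of $X$, and let $R>0$ be such that $\|\sum_it_iv_i\|\geq R$ whenever $\min_i|t_i|\geq1$. Then for every $m\geq 1$ and $t>0$ there is an $m$-jet on a finite subset of $X$, satisfying $(W^{m,\omega})$ with constant $1$, all of whose extensions $F\in C^m(X)$ verify
$$
\sigma_F(t):=\sup_{\|x-y\|\le t}\|D^mF(x)-D^mF(y)\|\geq\frac{R^m}{k}\,\omega(Rt).
$$
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ be independent random variables with values in $\{0,\dots,m+1\}$. Each $\xi_i$ takes only even values, each $\eta_i$ takes only odd values, and in both cases the value $l$ has probability $2^{-m}\binom{m+1}{l}$. Set
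$$
Y=t\sum_i\xi_iv_i,\qquad Z=t\sum_i\eta_iv_i .
$$
For $F\in C^m(X)$ and $\|h\|\le t$, the $m$-th forward difference of $F$ at $x$ with step $h$ equals $\int_{[0,1]^m}D^mF(x+(u_1+\dots+u_m)h)(h,\dots,h)\,du$. Taking one more difference we get
$$
\Big|\sum_{l=0}^{m+1}(-1)^l\binom{m+1}{l}F(x+lh)\Big|\le t^m\sigma_F(t).
$$
Hence $|\E F(x+t\xi_iv_i)-\E F(x+t\eta_iv_i)|\le2^{-m}t^m\sigma_F(t)$ for all $x$ and $i$. Replacing the $\xi_i$ with the $\eta_i$ one at a time, we obtain
\begin{equation}\label{lindeberg}
|\E F(Y)-\E F(Z)|\le k\,t^m\sigma_F(t).
\end{equation}

Let $E_0$ and $E_1$ be the sets of values of $Y$ and $Z$. Since $|\xi_i-\eta_i|\geq1$ for all $i$, we have $\dist(E_0,E_1)\geq r:=Rt$. Therefore the constant polynomials $P_a=0$ for $a\in E_0$ and $P_a=r^m\omega(r)$ for $a\in E_1$ satisfy $(W^{m,\omega})$ with constant $1$. If $F$ extends this jet, the left side of \eqref{lindeberg} equals $r^m\omega(r)$.
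\end{proof}

For the canonical basis of $\ell_p^n$ we may take $k=n$ and $R=n^{1/p}$. This proves Theorem \ref{main}(2), and it shows that $\Lambda_s(\ell_p^n)\geq n^{s/p-1}$.

For a general $X$ of dimension $n$ we use the proportional Dvoretzky--Rogers factorization of Bourgain and Szarek \cite{BS}. Applied to $X^*$, it provides $k\geq n/2$ functionals $x_1^*,\dots,x_k^*$ such that
$$
\max_i|t_i|\le\Big\|\sum_it_ix_i^*\Big\|\le C_*\Big(\sum_it_i^2\Big)^{1/2}\quad\text{for all } (t_i)\in\R^k,
$$
where $C_*$ is an absolute constant. By the first inequality and the Hahn--Banach theorem there are $v_i\in X$ with $\|v_i\|\le1$ and $x_j^*(v_i)=\delta_{ij}$. Evaluating $\sum t_ix_i^*$ at $\sum t_iv_i$ gives $\|\sum t_iv_i\|\geq C_*^{-1}(\sum t_i^2)^{1/2}$. So Proposition \ref{lower} applies with $R=\sqrt k/C_*$, and $\Lambda_s(X)\geq c\,n^{s/2-1}$. All the lower bounds in Theorem \ref{normed} follow.

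\subsection{A gluing lemma}

For a function $g:X\to\R$ and $h\in X$ we write
$$
\Delta_hg(x)=g(x+h)+g(x-h)-2g(x).
$$
Inequalities between functions are meant pointwise on $X$.

\begin{lemma}\label{gluing}
Let $p>0$ and $\kappa\geq1$. Let $P_a:X\to\R$ and $\psi_a:X\to(0,\infty)$ be functions indexed by a nonempty set $A$. Suppose that, for all $a,b\in A$ and $\|h\|,\|z\|\le1$,
\begin{align*}
\Delta_h\psi_a&\le\kappa\|h\|^p\psi_a,\\
|P_a-P_b|&\le\psi_a+\psi_b,\\
|\Delta_h(P_a-P_b)|&\le\|h\|^p(\psi_a+\psi_b),\\
|\Delta_h\Delta_z(P_a-P_b)|&\le\|h\|^p\|z\|^p(\psi_a+\psi_b).
\end{align*}
Then there is a function $w:X\to\R$ such that, for all $a\in A$ and $\|h\|\le1$,
$$
|w-P_a|\le3\psi_a\qquad\text{and}\qquad|\Delta_h(w-P_a)|\le156\,\kappa\,\|h\|^p\psi_a.
$$
\end{lemma}

\begin{proof}
In this proof $h,z$ are nonzero vectors of norm at most $1$. We abbreviate $[h]=\|h\|^p$, $K=3\kappa$ and $\psi_*=\inf_a\psi_a$. Given $\beta>0$, we say that a family of functions $Q=(Q_a)_{a\in A}$ is \emph{$\beta$-coherent} if
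$$
|Q_a-Q_b|\le\beta(\psi_a+\psi_b)\quad\text{and}\quad|\Delta_h(Q_a-Q_b)|\le\beta[h](\psi_a+\psi_b)
$$
for all $a,b,h$. By hypothesis, $P=(P_a)$ is $1$-coherent and $\Delta_zP=(\Delta_zP_a)$ is $[z]$-coherent. For a $\beta$-coherent family $Q$ and $t\geq3\beta$, define
$$
\mathcal L(Q,t)=\sup_{a\in A}(Q_a-t\psi_a),\qquad\mathcal U(Q,t)=\inf_{a\in A}(Q_a+t\psi_a).
$$
Then $\mathcal L(Q,t)\le\mathcal U(Q,t)$, and so both functions are finite.

\begin{claim}\label{envelopes}
For all $a\in A$ and all $h$ we have
$$
\Delta_h\,\mathcal U(Q,t)\le\Delta_hQ_a+Kt[h]\psi_a,\qquad\Delta_h\,\mathcal L(Q,t)\geq\Delta_hQ_a-Kt[h]\psi_a.
$$
\end{claim}

To see this, fix $a$ and $x$, and write $U=\mathcal U(Q,t)$. The infimum defining $U(x)$ may be restricted to those $b$ with $(Q_b+t\psi_b)(x)\le(Q_a+t\psi_a)(x)$. For such $b$ we have $(t-\beta)\psi_b(x)\le(t+\beta)\psi_a(x)$, hence $\psi_b(x)\le2\psi_a(x)$. Therefore
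\begin{align*}
U(x+h)+U(x-h)-2(Q_b+t\psi_b)(x)&\le\Delta_h(Q_b+t\psi_b)(x)\\
&\le\Delta_hQ_a(x)+(3\beta+2\kappa t)[h]\psi_a(x).
\end{align*}
Since $3\beta+2\kappa t\le Kt$, taking the supremum over these $b$ gives the first inequality. The second is the first one for $-Q$, and the Claim is proved.

Now define
$$
l=\mathcal L(P,3),\qquad u=\mathcal U(P,3),
$$
$$
A_h=\mathcal L(\Delta_hP,4K[h]),\qquad B_z=\mathcal U(\Delta_zP,4K[z]).
$$
The Claim gives $\Delta_hl\geq(\Delta_hP_a-4K[h]\psi_a)+K[h]\psi_a$ and $\Delta_zu\le\Delta_zP_a+3K[z]\psi_a$ for every $a$. Thus
\begin{equation}\label{barriers}
\Delta_hl\geq A_h+K[h]\psi_*\qquad\text{and}\qquad\Delta_zu\le B_z.
\end{equation}
Applied to the families $\Delta_hP$ and $\Delta_zP$, it also gives
\begin{align*}
\Delta_zA_h&\geq\Delta_z\Delta_hP_a-4K^2[h][z]\psi_a,\\
\Delta_hB_z&\le\Delta_h\Delta_zP_a+4K^2[h][z]\psi_a.
\end{align*}
When we subtract, the terms containing $P_a$ cancel. As $a$ is arbitrary, we get
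\begin{equation}\label{commute}
\Delta_zA_h-\Delta_hB_z\geq-8K^2[h][z]\psi_*.
\end{equation}

Let $\mathcal S$ be the set of all functions $v:X\to\R$ such that $v\le u$ and $\Delta_hv\geq A_h$ for all $h$. By \eqref{barriers}, $l\in\mathcal S$. Define $w=\sup_{v\in\mathcal S}v$. Then $l\le w\le u$, which implies $|w-P_a|\le3\psi_a$. Every $v\in\mathcal S$ satisfies $w(x+h)+w(x-h)\geq2v(x)+A_h(x)$, and consequently
\begin{equation}\label{frombelow}
\Delta_hw\geq A_h\geq\Delta_hP_a-4K[h]\psi_a.
\end{equation}

It remains to bound the second differences of $w$ from above. Fix $z$ and set
$$
v(x)=\tfrac12\big(w(x+z)+w(x-z)-B_z(x)\big).
$$
By \eqref{barriers} we have $v\le u+\frac12(\Delta_zu-B_z)\le u$. By \eqref{frombelow} and \eqref{commute},
$$
\Delta_hv\geq A_h+\tfrac12(\Delta_zA_h-\Delta_hB_z)\geq A_h-4K^2[h][z]\psi_*\quad\text{for all } h.
$$
Put $\eps=4K[z]$. Adding $\eps$ times the first inequality of \eqref{barriers}, we see that $(v+\eps l)/(1+\eps)$ belongs to $\mathcal S$. Hence this function is at most $w$, which means that
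$$
\tfrac12(\Delta_zw-B_z)=v-w\le\eps(w-l)\le\eps(u-l)\le6\eps\psi_a.
$$
We conclude that $\Delta_zw\le B_z+48K[z]\psi_a\le\Delta_zP_a+52K[z]\psi_a$. Together with \eqref{frombelow}, this proves the Lemma.
\end{proof}

\subsection{Extension at a single scale}

For the rest of this section $X$ is a $(p,S)$-smooth space of dimension $n$, and $m\geq1$. The letter $C$ denotes constants depending only on $m$ and $S$. We set
$$
\lambda_0=1,\qquad\lambda_1=n^{\frac1p-\frac12},\qquad\lambda_j=n^{\frac jp-1}\quad(j\geq2).
$$
This sequence is nondecreasing, and
\begin{equation}\label{supermult}
\lambda_1^2=\lambda_2,\qquad\lambda_i\lambda_j\le\lambda_{i+j}\quad\text{for all } i,j\geq0.
\end{equation}
Note that $\lambda_0=\lambda_1=\lambda_2=1$ when $p=2$. We will use the weights
$$
\psi(x)=(1+\|x\|^p)^{2m+1},\qquad\psi_a(x)=\psi(x-a).
$$
They satisfy
\begin{equation}\label{weight1}
(1+\|x\|)^{2m+1}\le C\psi(x),\qquad\psi(x+y)\le C\psi(x)\psi(y),
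\end{equation}
and also
\begin{equation}\label{weight2}
\Delta_h\psi\le C\|h\|^p\psi\quad\text{for } \|h\|\le1.
\end{equation}
To check \eqref{weight2}, write $1+\|x\pm h\|^p=(1+\|x\|^p)(1+t_\pm)$. Then $|t_\pm|\le4\|h\|$ by the mean value theorem, and $t_++t_-\le2S\|h\|^p$ by \eqref{smooth}. It now suffices to use that $(1+t)^{2m+1}\le1+(2m+1)t+Ct^2$ for $|t|\le4$, and that $\|h\|^2\le\|h\|^p$.

\begin{lemma}\label{gaussian}
There are a Euclidean norm $|\cdot|\le\|\cdot\|$ on $X$ and a centered Gaussian vector $\Gamma$ in $X$ such that the covariance operator of $\Gamma$ with respect to $|\cdot|$ is at least $n^{-2/p}I$, and $\E\|\Gamma\|^k\le C(k,S)$ for every $k\geq1$.
\end{lemma}

\begin{proof}
For $X=\ell_p^n$ with $1\le p\le2$, the vector $\Gamma=n^{-1/p}(g_1,\dots,g_n)$ will do, where the $g_i$ are independent standard Gaussian variables. In general, let $|\cdot|$ be the norm whose unit ball is the ellipsoid of least volume containing the unit ball of $X$. By John's theorem \cite{John}, $I=\sum_ic_i\,u_i\otimes u_i$ for finitely many $c_i>0$ and vectors with $|u_i|=\|u_i\|=1$. The theorem of Batson, Spielman and Srivastava \cite[Theorem 3.1]{BSS} lets us keep at most $4n$ of these vectors and choose new weights $b_i>0$ so that
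$$
I\le\sum_ib_i\,u_i\otimes u_i\le9I.
$$
Taking traces, $\sum b_i\le9n$. The vector $\Gamma=n^{-1/p}\sum_ig_i\sqrt{b_i}\,u_i$ has the required covariance. By \eqref{smooth}, $\E\|Y+Z\|^p\le\E\|Y\|^p+S\,\E\|Z\|^p$ whenever $Z$ is symmetric and independent of $Y$. Hence
$$
\E\|\Gamma\|^p\le\frac Sn\sum_ib_i^{p/2}\le\frac Sn\sum_i(1+b_i)\le13S.
$$
Finally, $\E\|\Gamma\|^k\le C(k)(\E\|\Gamma\|)^k$ for every centered Gaussian vector \cite[Corollary 3.2]{LT}.
\end{proof}

For a continuous function $g$ of polynomial growth we define
$$
Tg(x)=\sum_{i=1}^{m+1}(-1)^{i-1}\binom{m+1}{i}\,\E\,g(x+i\Gamma).
$$
Then $Tg\in C^\infty(X)$. Moreover $TP=P$ for every polynomial $P$ of degree at most $m$, because its differences of order $m+1$ vanish.

\begin{lemma}\label{smoothing}
Let $a\in X$, and let $g:X\to\R$ satisfy $|g|\le\psi_a$ and $|\Delta_hg|\le\|h\|^p\psi_a$ for $\|h\|\le1$. Then $g$ is continuous, and
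$$
\|D^jTg\|\le C\lambda_j\psi_a\quad\text{for } 0\le j\le m+1.
$$
\end{lemma}

\begin{proof}
Fix $x$. The number $\ell=\limsup_{h\to0}|g(x+h)-g(x)|$ is finite, and the identity
$$
2\big(g(x+h)-g(x)\big)=g(x+2h)-g(x)-\Delta_hg(x+h)
$$
gives $2\ell\le\ell$. So $g$ is continuous. By \eqref{weight1}, using $|g|\le\psi_a$ when $\|h\|>1$, we have
\begin{equation}\label{allh}
|\Delta_hg|\le C\|h\|^p\psi(h)\,\psi_a\quad\text{for all } h\in X.
\end{equation}

It is enough to estimate the derivatives of $g_i(x)=\E\,g(x+i\Gamma)$ for $1\le i\le m+1$. The case $j=0$ follows from \eqref{weight1} and Lemma \ref{gaussian}.

Let $j\geq2$, let $\|v\|=1$, and put $\tau=n^{-1/p}/\sqrt2$. Since $|v|\le1$, the covariance of $i\Gamma$ dominates $2\tau^2\,v\otimes v$. Thus $i\Gamma$ has the same law as $\Gamma'+\tau(\xi+\eta)v$, where $\Gamma'$ is a centered Gaussian vector, $\xi,\eta$ are standard Gaussian variables, and the three are independent. By Jensen's inequality $\E\|\Gamma'\|^k\le\E\|i\Gamma\|^k$ for $k\geq1$. We differentiate $j$ times in the direction $v$, letting two derivatives fall on the density of $\xi$ and the others on the density of $\eta$. This gives
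$$
D^jg_i(x)(v,\dots,v)=\tau^{-j}\,\E\big[H_{j-2}(\eta)\,H_2(\xi)\,g(y+\tau\xi v)\big],\qquad y=x+\Gamma'+\tau\eta v,
$$
where the $H_k$ are the Hermite polynomials. Now $H_2(\xi)=\xi^2-1$ is even and has mean zero. So, integrating first in $\xi$ and using \eqref{allh},
$$
\big|\E_\xi[H_2(\xi)g(y+\tau\xi v)]\big|=\tfrac12\big|\E_\xi[H_2(\xi)\Delta_{\tau\xi v}g(y)]\big|\le C\tau^p\psi_a(y).
$$
By \eqref{weight1} and the moment bounds, it follows that
$$
|D^jg_i(x)(v,\dots,v)|\le C\tau^{p-j}\psi_a(x)\le C\lambda_j\psi_a(x).
$$
Polarization, which costs a factor of at most $j^j/j!$, yields the same bound for $\|D^jg_i(x)\|$.

For $j=1$ we apply Taylor's formula on the segment from $x$ to $x+tv$, with $t=1/\lambda_1\le1$. The cases $j=0,2$ give $|Dg_i(x)(v)|\le C(t^{-1}+t\lambda_2)\psi_a(x)=2C\lambda_1\psi_a(x)$.
\end{proof}

\begin{proposition}\label{onescale}
Let $(P_a)_{a\in A}$ be an $m$-jet on a set $A\subset X$ such that
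$$
\|D^j(P_a-P_b)(b)\|\le(1+\|a-b\|)^{m+1}\quad\text{for all } a,b\in A,\ 0\le j\le m.
$$
Then there is $\Phi\in C^\infty(X)$ with $\|D^j(\Phi-P_a)(a)\|\le C\lambda_j$ for all $a\in A$ and $0\le j\le m+1$.
\end{proposition}

\begin{proof}
Expanding $P_a-P_b$ about $b$ and using \eqref{weight1}, we find that for all $j\geq0$ and $x\in X$,
$$
\|D^j(P_a-P_b)(x)\|\le C(1+\|x-a\|+\|x-b\|)^{2m+1}\le C(\psi_a(x)+\psi_b(x)).
$$
For any polynomial $R$ and $\|h\|,\|z\|\le1$ we have
$$
|\Delta_hR(x)|\le\|h\|^2\sup_{B(x,1)}\|D^2R\|,\qquad|\Delta_h\Delta_zR(x)|\le\|h\|^2\|z\|^2\sup_{B(x,2)}\|D^4R\|.
$$
Since $p\le2$, these inequalities, \eqref{weight1} and \eqref{weight2} show that Lemma \ref{gluing} applies to the polynomials $P_a/C$, with $\kappa\le C$. We obtain a function $w$ such that $|w-P_a|\le C\psi_a$ and $|\Delta_h(w-P_a)|\le C\|h\|^p\psi_a$ for all $a\in A$ and $\|h\|\le1$. It has polynomial growth, and it is continuous by Lemma \ref{smoothing}. Let $\Phi=Tw$. Then $\Phi-P_a=T(w-P_a)$, and the result follows from Lemma \ref{smoothing} because $\psi_a(a)=1$.
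\end{proof}

The same Proposition supplies the cutoff functions that we need.

\begin{lemma}\label{cutoff}
Let $\rho:X\to[0,\infty)$ be $1$-Lipschitz and $r>0$. There is a $C^\infty$ function $\theta:X\to[0,1]$ such that $\theta=1$ on $\{\rho\le r\}$, $\theta=0$ on $\{\rho\geq2r\}$, and $\|D^j\theta\|\le C\lambda_jr^{-j}$ for $0\le j\le m+1$.
\end{lemma}

\begin{proof}
Let $C_0$ be the constant in Proposition \ref{onescale}, and let $t=r/(4C_0)$. Apply the Proposition to the constant polynomials $P_a=\rho(ta)/t$, $a\in X$, and set $\widetilde\rho(x)=t\,\Phi(x/t)$. Then $|\widetilde\rho-\rho|\le r/4$, and $\|D^j\widetilde\rho\|\le C\lambda_jr^{1-j}$ for $1\le j\le m+1$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,5/4]$ and to $0$ on $[7/4,\infty)$, and take $\theta=\chi(\widetilde\rho/r)$. The estimates follow from the chain rule and \eqref{supermult}.
\end{proof}

\subsection{The upper bounds}

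We now put the scales together. For later use, we let the accuracy of the data be governed by an arbitrary Lipschitz function $\rho$.

\begin{thm}\label{core}
Let $\rho:X\to[0,\infty)$ be $1$-Lipschitz. Let $(P_a)_{a\in X}$ be an $m$-jet on $X$ such that, for all $a\ne b$ and $0\le j\le m$,
\begin{equation}\label{corehyp}
\|D^j(P_a-P_b)(b)\|\le M\delta^{m-j}\omega(\delta),\qquad\text{where }\delta=\|a-b\|+\rho(a)+\rho(b).
\end{equation}
Then there is $F\in C^m(X)$, of class $C^\infty$ on $\{\rho>0\}$, with the following properties.
\begin{itemize}
\item[(i)] For all $a,x\in X$ and $0\le j\le m$, writing $r=\|x-a\|+\rho(a)$,
$$\|D^j(F-P_a)(x)\|\le CM\lambda_j\,r^{m-j}\omega(r).$$
\item[(ii)] $\|D^{m+1}F(x)\|\le CM\lambda_{m+1}\,\omega(\rho(x))/\rho(x)$ whenever $\rho(x)>0$.
\item[(iii)] $\|D^mF(x)-D^mF(y)\|\le CM\lambda_m\,\omega\big(\frac{\lambda_{m+1}}{\lambda_m}\|x-y\|\big)$ for all $x,y\in X$.
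\end{itemize}
\end{thm}

\begin{proof}
We may assume that $M=1$. For $k\in\Z$ let $r_k=2^k$, let $\theta_k$ be given by Lemma \ref{cutoff} with $r=r_k$, and let $\varphi_k=\theta_{k+1}-\theta_k$. The support of $\varphi_k$ is contained in $\{r_k\le\rho\le4r_k\}$. On the open set $\Omega=\{\rho>0\}$ these supports form a locally finite family, each point lies in at most three of them, and $\sum_k\varphi_k=1$.

Let $A_k=\{\rho\le4r_k\}$. For $a,b\in A_k$ we have $\delta\le8r_k(1+\|a-b\|/r_k)$. So the polynomials
$$
x\longmapsto\frac{P_a(r_kx)}{8^{m+1}r_k^m\,\omega(r_k)},
$$
attached to the points $a/r_k$ with $a\in A_k$, satisfy the hypothesis of Proposition \ref{onescale}. Scaling back, we obtain $\Phi_k\in C^\infty(X)$ such that
$$
\|D^j(\Phi_k-P_a)(a)\|\le C\lambda_j\,r_k^{m-j}\omega(r_k)\quad\text{for } a\in A_k,\ 0\le j\le m+1.
$$
(If $A_k$ is empty, take $\Phi_k=0$.) Define
$$
F=\sum_{k\in\Z}\varphi_k\Phi_k\quad\text{on }\Omega,\qquad F(x)=P_x(x)\quad\text{for } x\notin\Omega.
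$$
Fix $x\in\Omega$. Near $x$ we have $F-P_x=\sum_k\varphi_k(\Phi_k-P_x)$, so Leibniz's rule and \eqref{supermult} give
\begin{equation}\label{atx}
\|D^j(F-P_x)(x)\|\le C\lambda_j\,\rho(x)^{m-j}\omega(\rho(x)),\qquad0\le j\le m+1.
\end{equation}
The case $j=m+1$ is (ii).

For $0\le j\le m$, let $F^{(j)}(x)$ be $D^jF(x)$ if $x\in\Omega$, and $D^jP_x(x)$ otherwise. Given $a,x\in X$ and $r=\|x-a\|+\rho(a)$, we have $\rho(x)\le r$ and $\|x-a\|+\rho(a)+\rho(x)\le2r$. Hence \eqref{atx} and \eqref{corehyp} imply
$$
\|F^{(j)}(x)-D^jP_a(x)\|\le C\lambda_j\,r^{m-j}\omega(r).
$$
If $a\notin\Omega$, the right side is $o(\|x-a\|^{m-j})$ as $x\to a$. Therefore each $F^{(j)}$ is continuous at $a$ and, for $j<m$, differentiable at $a$ with derivative $F^{(j+1)}(a)$. It follows that $F\in C^m(X)$, that $D^jF=F^{(j)}$, and that (i) holds.

To prove (iii), let $t=\|x-y\|>0$ and $\mu=\lambda_{m+1}/\lambda_m\geq1$. If $\rho(x)\le2\mu t$, then by (i) both $D^mF(x)$ and $D^mF(y)$ are within $C\lambda_m\omega(3\mu t)$ of the constant form $D^mP_x$. If $\rho(x)>2\mu t$, then $\rho\geq\mu t$ on the segment $[x,y]$, and (ii) gives
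$$
\|D^mF(x)-D^mF(y)\|\le Ct\,\lambda_{m+1}\frac{\omega(\mu t)}{\mu t}=C\lambda_m\,\omega(\mu t).
$$
In both cases (iii) follows.
\end{proof}

Now let $(P_a)_{a\in E}$ satisfy $(W^{m,\omega})$ with constant $M$, where $m\geq2$. If $(a_i)$ is a Cauchy sequence in $E$, then $(P_{a_i})$ is a Cauchy sequence of polynomials. So the jet extends by continuity to $\overline E$, with the same constant, and we may assume that $E$ is closed. Let $\rho=\dist(\cdot,E)$. For each $x\in X$ choose a nearest point $\pi(x)\in E$, and set $P_x=P_{\pi(x)}$. With $\delta$ as in \eqref{corehyp} we have $\|\pi(a)-\pi(b)\|\le\delta$ and $\|b-\pi(b)\|\le\delta$. Expanding $P_a-P_b$ about $\pi(b)$, we see that \eqref{corehyp} holds with $3M$ in place of $M$.

Let $F$ be given by Theorem \ref{core}. By (i) with $x=a\in E$, it extends the jet. By (iii),
$$
\|D^mF(x)-D^mF(y)\|\le CM\,n^{\frac mp-1}\,\omega\big(n^{1/p}\|x-y\|\big).
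$$
For $X=\R^n$, $p=2$ and $S=1$ this is Theorem \ref{main}(1). For $\omega(t)=t^\alpha$ it is Theorem \ref{normed}(2), which implies the upper bounds in parts (1) and (3) by the examples following \eqref{smooth}. This establishes Theorems \ref{main} and \ref{normed}. \qed

\section{Proof of Theorem \ref{hilbert}}

\subsection{Necessity}
Suppose that $F$ exists. Then $|F-P_a|\le Kr^m\omega(r)$ on $B(a,r)$, for all $a\in E$ and $r>0$. Given $a\neq b$ in $E$ and $r=\|a-b\|$, it follows that $|P_a-P_b|\le C(m)Kr^m\omega(r)$ on $B(b,r)$. The coefficients of a polynomial of degree at most $m$ in one variable are bounded by $C(m)$ times its supremum on $[-1,1]$. We apply this on the lines through $b$ and polarize, and we obtain $(W^{m,\omega})$ with constant $C(m)K$.

\subsection{Sufficiency}
Let $V$ be a finite-dimensional subspace of $\Hil$ which meets $E$. Let $F_V\in C^m(V)$ be the extension of the jet $(P_a|_V)_{a\in E\cap V}$ constructed above, and put $g_{V,a}=F_V-P_a|_V$ for $a\in E\cap V$. This function and its gradient vanish at $a$. Since $\lambda_2=1$, Theorem \ref{core}(i) shows that $\|D^2g_{V,a}\|\le K_r:=C(m)Mr^{m-2}\omega(r)$ on $B(a,r)\cap V$. So, for $x,y$ in this ball,
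\begin{align}
\|\nabla g_{V,a}(x)-\nabla g_{V,a}(y)\|&\le K_r\|x-y\|,\label{lim1}\\
|g_{V,a}(y)-g_{V,a}(x)-\langle\nabla g_{V,a}(x),y-x\rangle|&\le K_r\|x-y\|^2.\label{lim2}
\end{align}
In particular, for fixed $a$ and $x$, both $g_{V,a}(x)$ and $\nabla g_{V,a}(x)$ are bounded independently of $V$.

Order the subspaces $V$ by inclusion and take an ultrafilter containing all the tails. Along it, define $F(x)=\lim_VF_V(x)$, and let $G_a(x)$ be the weak limit of $\nabla g_{V,a}(x)$. Inequalities \eqref{lim1} and \eqref{lim2} pass to the limit, with $F-P_a$ and $G_a$ in place of $g_{V,a}$ and $\nabla g_{V,a}$. The second shows that $F-P_a$ is Fr\'echet differentiable with gradient $G_a$. The first shows that $G_a$ is $K_r$-Lipschitz on $B(a,r)$. As $F(a)=P_a(a)$ and $G_a(a)=0$, the function $F$ has the required properties. \qed

\section{Proof of Theorem \ref{convex}}

Here $p=2$, so $\lambda_0=\lambda_1=1$ and $\lambda_j=n^{j/2-1}$ for $j\geq2$. The letter $K$ denotes constants depending only on $m,\omega,M,L,\eps$. We will obtain the bounds for the Hessian with $2\eps$ in place of $\eps$, which is enough.

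Let $\rho=\dist(\cdot,E)$, and let $F_1$ be the extension constructed in Section 2. Theorem \ref{core}(i) and the bounds on $D^jP_a(a)$ show that, for $a\in E$ and $\|x-a\|\le t\le1$,
\begin{equation}\label{nearE}
\|D^2F_1(x)-D^2P_a(a)\|\le K(t+\omega(t)),\qquad\|D^jF_1(x)\|\le K\lambda_j\quad(2\le j\le m).
\end{equation}
Set $f=F_1+\frac\eps2\|\cdot\|^2$.

\begin{claim}\label{tube}
There is $r\in(0,1)$, depending only on $m,\omega,M,L,\eps$, such that $(f,\nabla f)$ satisfies $(CW^{1,1})$ with constant $L+2\eps$ on $\{\rho<r\}$.
\end{claim}

\begin{proof}
For a differentiable function $g$ write
$$
\mathcal D_g(x,y)=g(x)-g(y)-\langle\nabla g(y),x-y\rangle-\frac{\|\nabla g(x)-\nabla g(y)\|^2}{2(L+2\eps)}.
$$
By the Cauchy--Schwarz inequality, all vectors $w,z$ satisfy
$$
\frac{\|w+\eps z\|^2}{L+2\eps}\le\frac{\|w\|^2}{L}+\frac\eps2\|z\|^2.
$$
Hence, if $(g,\nabla g)$ satisfies $(CW^{1,1})$ with constant $L$ on $\{x,y\}$, then
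\begin{equation}\label{slack}
\mathcal D_{g+\frac\eps2\|\cdot\|^2}(x,y)\geq\frac\eps4\|x-y\|^2.
\end{equation}

For $a\in E$, the quadratic form $g(x)=\frac12D^2P_a(a)(x,x)$ satisfies $(CW^{1,1})$ with constant $L$ everywhere. Comparing it with $F_1$ by means of \eqref{nearE}, we get
$$
\mathcal D_f(x,y)\geq\Big(\frac\eps4-K(t+\omega(t))\Big)\|x-y\|^2\quad\text{for } x,y\in B(a,t),\ t\le1.
$$
Fix $t\in(0,1]$ so small that the right side is nonnegative.

Let $r\le t/8$ and $x,y\in\{\rho<r\}$, and choose $a,b\in E$ with $\|x-a\|,\|y-b\|<r$. If $\|x-y\|\le t/2$, then $x,y\in B(a,t)$, and so $\mathcal D_f(x,y)\geq0$. Otherwise $\|a-b\|\geq t/4$. Subtracting a linear function does not change $\mathcal D_f$, so we may suppose that $\nabla f(b)=0$. Since $(CW^{1,1})$ implies that the gradients are $L$-Lipschitz on $E$, we then have $\|\nabla f(a)\|\le K\|a-b\|$. Moreover $\|D^2f\|\le K$ on $B(a,1)\cup B(b,1)$. Comparing term by term, we find that $|\mathcal D_f(x,y)-\mathcal D_f(a,b)|\le Kr\|a-b\|$. By \eqref{slack},
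$$
\mathcal D_f(x,y)\geq\frac\eps4\|a-b\|^2-Kr\|a-b\|,
$$
which is nonnegative if we also require $r\le\eps t/(16K)$.
\end{proof}

We apply \cite[Theorem 1.3]{AM} to $(f,\nabla f)$ on $\{\rho<r\}$, and subtract $\frac\eps2\|\cdot\|^2$ from the resulting convex function. This gives $W\in C^{1,1}(\R^n)$ such that $W=F_1$ on $\{\rho<r\}$ and
\begin{equation}\label{hessian}
-\eps I\le D^2W\le(L+\eps)I\quad\text{almost everywhere.}
\end{equation}
For $0<\sigma\le1$ let $W_\sigma(x)=\E\,W(x+\sigma\Gamma)$, where $\Gamma$ is centered Gaussian with covariance $n^{-1}I$. Then $W_\sigma$ also satisfies \eqref{hessian}, and
$$
|W_\sigma-W|+\|\nabla W_\sigma-\nabla W\|\le K\sigma,\qquad\|D^jW_\sigma\|\le K\sigma^{2-j}\lambda_j\quad(2\le j\le m+1).
$$
The last estimate is obtained by letting two derivatives fall on $W$ and the others on the Gaussian density. By Lemma \ref{cutoff}, take $\theta$ equal to $1$ on $\{\rho\le r/4\}$ and to $0$ on $\{\rho\geq r/2\}$, and define
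$$
F=W_\sigma+\theta\,(F_1-W_\sigma).
$$
Then $F=F_1$ on $\{\rho\le r/4\}$, so $F$ extends the jet. Since $F_1=W$ near the support of $\theta$, and $\lambda_1=\lambda_2=1$, we have
$$
\|D^2F-\theta D^2F_1-(1-\theta)D^2W_\sigma\|\le K\sigma.
$$
Fix $\sigma$ with $K\sigma\le\eps$. Then $-2\eps I\le D^2F\le(L+2\eps)I$.

By \eqref{nearE}, Theorem \ref{core}(ii), Leibniz's rule and \eqref{supermult}, we have $\|D^mF\|\le K\lambda_m$ everywhere, and $\|D^{m+1}F\|\le K\lambda_m\sqrt n$ on $\{\rho\geq r/8\}$. Let $x,y\in\R^n$. If the segment $[x,y]$ lies in $\{\rho<r/4\}$, the required estimate is the one for $F_1$. If it does not, then either $\|x-y\|\geq r/8$ or $[x,y]\subset\{\rho\geq r/8\}$. In both cases
$$
\|D^mF(x)-D^mF(y)\|\le K\lambda_m\min\{1,\sqrt n\|x-y\|\}\le\frac{K\lambda_m}{\omega(1)}\,\omega\big(\sqrt n\|x-y\|\big).
$$
This proves Theorem \ref{convex}. \qed

\begin{remark}\label{convexsharp}
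Take the jet of Proposition \ref{lower} for the canonical basis of $\R^n$, with $\omega(u)=u^\alpha$ and $t=n^{-1/2}$, and add $2\|\cdot\|^2$ to all its polynomials. The new jet satisfies the hypotheses of Theorem \ref{convex} with $M=4$ and $L=8$. Adding a quadratic form does not change $D^mF(x)-D^mF(y)$, so every extension has $\alpha$-H\"older constant of $D^mF$ at least $n^{(m+\alpha)/2-1}$. Thus the power of $n$ in Theorem \ref{convex} is optimal.
\end{remark}

\section{Proof of Theorem \ref{rio}}

The Theorem is dual to the following insertion result, which is a version of Ilmanen's lemma for every order of smoothness.

\begin{proposition}\label{insertion}
Let $s=m+\alpha$ with $m\geq1$ and $0<\alpha\le1$. Suppose that $l,u:\R^n\to\R$ satisfy $l(y)-u(z)\le\|y-z\|^s$ for all $y,z$. Then there is $F\in C^m(\R^n)$ such that $l\le F\le u$ and
$$
\|D^mF(x)-D^mF(y)\|\le C(s)\max\{1,n^{\frac s2-1}\}\,\|x-y\|^\alpha\quad\text{for all } x,y\in\R^n.
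$$
\end{proposition}

\begin{proof}
Let $K=2^{s-1}+1$, and define
$$
L(x)=\sup_y\big(l(y)-K\|x-y\|^s\big),\qquad U(x)=\inf_z\big(u(z)+K\|x-z\|^s\big).
$$
For all $x,y,z$ we have
\begin{equation}\label{gap}
\big(u(z)+K\|x-z\|^s\big)-\big(l(y)-K\|x-y\|^s\big)\geq\|x-y\|^s+\|x-z\|^s.
\end{equation}
Hence $l\le L\le U\le u$. Put $r=(U-L)^{1/s}$. By \eqref{gap}, points $y,z$ which come within $\gamma$ of realizing $L(x)$ and $U(x)$ are at distance at most $(r(x)^s+2\gamma)^{1/s}$ from $x$. We use these points as competitors at another point $x'$, and let $\gamma\to0$. With $t=\|x-x'\|$, this gives
\begin{equation}\label{oneside}
\max\{U(x')-U(x),\ L(x)-L(x')\}\le K\big((r(x)+t)^s-r(x)^s\big).
\end{equation}
The right side is a convex function of $t$ which vanishes at $0$. Therefore
$$
r(x')^s\le r(x)^s+2K\big((r(x)+t)^s-r(x)^s\big)\le(r(x)+2Kt)^s,
$$
and so $r$ is $2K$-Lipschitz. Using \eqref{oneside} in both directions, we see that $g=(L+U)/2$ satisfies
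$$
|g(a)-g(b)|\le Ks\,\|a-b\|\,\big(\|a-b\|+r(a)+r(b)\big)^{s-1}.
$$

Let $0<\eps\le1/(2K)$ and $\rho=\eps r$. Then $\rho$ is $1$-Lipschitz, and the constant polynomials $P_a=g(a)$ satisfy \eqref{corehyp} with $\omega(t)=t^\alpha$ and $M=Ks\,\eps^{1-s}$. Let $F$ be given by Theorem \ref{core}. By (i) with $a=x$ and $j=0$,
$$
|F-g|\le CM\rho^s=CKs\,\eps\,(U-L).
$$
Choose $\eps$, depending only on $s$, so that $CKs\,\eps\le1/2$. Then $L\le F\le U$. The estimate for $D^mF$ is Theorem \ref{core}(iii), since $\lambda_m(\lambda_{m+1}/\lambda_m)^\alpha$ equals $1$ for $m=1$ and $n^{s/2-1}$ for $m\geq2$.
\end{proof}

By Kantorovich duality \cite[Theorem 1.3]{Villani}, $W_s(\mu,\nu)^s$ is the supremum of $\int l\,d\mu-\int u\,d\nu$ over the bounded continuous functions $l,u$ with $l(y)-u(z)\le\|y-z\|^s$. For such a pair, and $F$ as in Proposition \ref{insertion},
$$
\int l\,d\mu-\int u\,d\nu\le\int F\,d(\mu-\nu)\le C(s)\max\{1,n^{\frac s2-1}\}\,\zeta_s(\mu,\nu).
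$$
This proves the inequality.

For the optimality, let $\mu,\nu$ be the laws of the vectors $Y,Z$ in the proof of Proposition \ref{lower}, for the canonical basis of $\R^n$ and $t=1$. Their supports are at distance $\sqrt n$, so $W_s(\mu,\nu)^s\geq n^{s/2}$, while $\zeta_s(\mu,\nu)\le n$ by \eqref{lindeberg}. This settles the case $s\geq2$. For $s<2$, the same example with $n=1$, placed on a line of $\R^n$, shows that the best constant is at least $1$. \qed

\end{document}
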